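\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gar}[1]{\mathbb{G}_{a(#1)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Exponentiation over imperfect fields and $F$-pure rings]{Exponentiating Infinitesimal One-Parameter Subgroups over Imperfect Fields and $F$-pure Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the unipotent radical of a parabolic subgroup of a reductive group $G$ in characteristic $p>0$. Sobaje showed that homomorphisms $\Gar{r}\to U$ extend canonically to $\Ga$ when the ground field is algebraically closed, $p$ is good, and $U$ has nilpotence class less than $p$. We remove all three assumptions. An extension exists over every field and every noetherian $F$-pure ring, and a Frobenius splitting of the base determines a canonical one. In characteristic $2$ this extension property characterizes the $F$-pure noetherian rings. We also find exactly the fields over which all homomorphisms from $\Gar{r}$ to a split group $G$ extend. Finally, for $r\ge2$, we prove that the cohomological variety of $G_{(r)}$ is homeomorphic to the variety of commuting $[p]$-nilpotent $r$-tuples if and only if $p$ is not a torsion prime for $G$.
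\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $P$ be a parabolic subgroup with unipotent radical $U$. Write $\g=\Lie(G)$ and $\mathcal N_1(\g)=\{x\in\g\mid x^{[p]}=0\}$, and let $\Gar{r}$ be the $r$-th Frobenius kernel of $\Ga$. A. Suslin, E. Friedlander and C. Bendel \cite{SFB1,SFB2} proved that the cohomological variety of $G_{(r)}$ is homeomorphic to $\Hom_{gs/k}(\Gar{r},G)$. The known descriptions of this variety rest on extending homomorphisms from $\Gar{r}$ to $\Ga$.

Suppose that $p$ is good and that $U$ has nilpotence class less than $p$. For $r=1$, the exponential of J.-P. Serre and G. Seitz \cite[\S5]{Sei} provides such extensions inside $U$. For all $r$, P. Sobaje \cite[Theorem 1.1]{So1} constructed canonical extensions which respect automorphisms of $P$ and preserve commutativity. In \cite{So2}, building on \cite{CLN} and \cite{M1}, he obtained an exponential on all of $\mathcal N_1(\g)$ in good characteristic. In pretty good characteristic he deduced a bijection between $\Hom_{gs/k}(\Gar{r},G)$ and
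\[
C_r(\mathcal N_1(\g))=\{(x_0,\dots,x_{r-1})\in\mathcal N_1(\g)^r\mid [x_i,x_j]=0\}.
\]
Over other bases there are the optimal $SL_2$-homomorphisms of G. McNinch \cite{M2} and the Springer isomorphisms of S. Cotner \cite{C}. These also require $p$ to be good.

\bigskip
We solve the extension problem for every $p$ and every $P$, over arbitrary fields and over a large class of rings. Unless stated otherwise, rings are commutative $\Fp$-algebras. A ring $R$ is \emph{$F$-pure} if its Frobenius endomorphism is a pure ring map, or equivalently if the map $R\to R^{\perf}$ to its perfect closure is pure. Such a ring is reduced, and all regular rings are $F$-pure. A \emph{splitting} of $R$ is an $R$-linear map $\tau:R^{\perf}\to R$ with $\tau(1)=1$. Iterating a Frobenius splitting gives one, so fields, perfect rings and smooth algebras over fields have splittings.

Recall that $p$ is a \emph{torsion prime for a root system} in the following cases: $p=2$ and some component is of type $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ or exceptional; $p=3$ and some component is $F_4$, $E_6$, $E_7$ or $E_8$; $p=5$ and some component is $E_8$. It is a \emph{torsion prime for $G$} if it is one for the root system or divides the order of the fundamental group $\pi_1([G,G])$.

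It costs nothing to replace $\Gar{r}$ by
\[
\Gamma=\ker(\wp:\Ga\to\Ga),\qquad \wp(t)=t^{q}+a_{r-1}t^{p^{r-1}}+\dots+a_0t\in R[t],\quad q=p^r,\ r\ge1,
\]
and we keep this notation throughout. The case $\wp=t^q$ gives $\Gar{r}$.

\begin{thm}\label{first}
Let $G$ be a reductive group scheme over a ring $R$, and let $P$ be a parabolic subgroup with unipotent radical $U$. A splitting $\tau$ of $R$ canonically determines a map
\[
\exp^\Gamma_U:\Hom_{gs/R}(\Gamma,U)\to\Hom_{gs/R}(\Ga,U)
\]
with the following properties.
\begin{enumerate}
\item $\exp^\Gamma_U(\varphi)$ restricts to $\varphi$ on $\Gamma$.
\item $\exp^\Gamma_U(\sigma\circ\varphi)=\sigma\circ\exp^\Gamma_U(\varphi)$ for every automorphism $\sigma$ of $P$.
\item Suppose that $p$ is not a torsion prime for the root system of any geometric fibre of $G$. Then $\varphi$ and $\phi$ commute if and only if $\exp^\Gamma_U(\varphi)$ and $\exp^\Gamma_U(\phi)$ commute.
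\end{enumerate}
Under the hypothesis of \textup{(3)}, the map is independent of $\tau$ and exists over every reduced ring. For arbitrary $p$, if $R$ is noetherian and $F$-pure, then every homomorphism $\Gamma\to U$ extends to a homomorphism $\Ga\to U$.
\end{thm}

The next result shows that the remaining hypotheses are needed.

\begin{thm}\label{second}
\leavevmode
\begin{enumerate}
\item Let $R$ be a noetherian ring of characteristic $2$. Then $R$ is $F$-pure if and only if, for all $G$ and $P$ over $R$, every homomorphism $\Gar{2}\to U$ extends to $\Ga$.
\item Let $G$ be defined over $k$, let $P$ be a Borel subgroup, and let $p$ be a torsion prime for the root system. For each $r\ge1$ there are two commuting homomorphisms $\Gar{r}\to U$ which have no commuting extensions to $\Ga$. Over each non-reduced $k$-algebra there is a homomorphism $\Gar{2}\to U$ which has no extension to $\Ga$.
\end{enumerate}
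\end{thm}

For $p=3,5$ we do not determine the exact class of rings with the extension property, and we do not treat non-reduced rings at non-torsion primes. Over fields we obtain a complete answer for split groups, even with $G$ in place of $U$.

\begin{thm}\label{third}
Let $G$ be a reductive group over a field $K$ of characteristic $p$. Every homomorphism $\Gamma\to G$ extends over $K$ to a homomorphism $\Ga\to G$ in each of the following cases:
\begin{enumerate}
\item $K$ is perfect;
\item $[K:K^p]=p$, and $p$ does not divide $|\pi_1([G,G])|$;
\item $p$ is not a torsion prime for $G$.
\end{enumerate}
If $G$ is split and none of these holds, then for every $r\ge1$ some homomorphism $\Gar{r}\to G$ does not extend.
\end{thm}

For example, take $\wp=t^p-t$ and let $G$ be simply connected over a local or global field $K$ of characteristic $p$. Then every element of order $p$ in $G(K)$ lies on a one-parameter subgroup defined over $K$. The three cases are familiar from the problem of embedding unipotent elements in unipotent radicals of parabolic subgroups, where they are due to A. Borel and J. Tits \cite{BT}, P. Gille \cite{G}, and Tits \cite{T} respectively.

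Our last result gives the exact range in which the description of the cohomological variety in \cite[Theorem 1.3]{So1} and \cite{So2} holds.

\begin{thm}\label{fourth}
Let $G$ be reductive over $k$ and let $r\ge2$. Then $\Hom_{gs/k}(\Gar{r},G)$ is homeomorphic to $C_r(\mathcal N_1(\g))$ if and only if $p$ is not a torsion prime for $G$. For a torsion prime it is homeomorphic to a proper closed subset of $C_r(\mathcal N_1(\g))$.
\end{thm}

As in \cite{So1}, we lift the coordinates of $\varphi$ to polynomials of degree less than $q$. We do this in a parabolic subgroup adapted to $\varphi$, found by minimizing the length of a cocharacter in the manner of G. Kempf \cite{Ke} and W. Hesselink \cite{He}. The main estimate, Proposition \ref{height}, uses a torsor on the affine line attached to $\varphi$. For finite constant groups this torsor, and its link with Serre's Conjecture II, appear in \cite{G}. The estimate is strict over an algebraically closed field, but not in general. In the case of equality the extensions form an affine space, and $\tau$ selects a point of it.

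Section 2 constructs the extensions. Section 3 completes the proof of Theorem \ref{first} and proves Theorem \ref{second}. Theorems \ref{third} and \ref{fourth} are proved in Sections 4 and 5.

\section{Exponentiation for Parabolic Subgroups}

We begin with a split reductive group $G$ over a field $K$ of characteristic $p$. Fix a split maximal torus $T$ with root system $\Phi$, and root homomorphisms $u_\alpha$ with tangent vectors $e_\alpha$. A rational cocharacter $\mu\in X_*(T)\otimes\mathbb Q$ defines a parabolic subgroup $P_\mu$. Its unipotent radical $U_\mu$ is the product of the root subgroups with $\langle\alpha,\mu\rangle>0$. We order the factors by increasing $\langle\alpha,\mu\rangle$, and write $Y_\alpha$ for the resulting coordinates. The \emph{height} of $\mu$ is its largest weight on $\g$.

Conjugation by $\mu$ grades the Hopf algebra $K[G]$ by $\mathbb Q$. For integral $\mu$, our convention is that $\xi$ has weight $m$ if $\xi(\mu(c)g\mu(c)^{-1})=c^m\xi(g)$. Thus $Y_\alpha$ has weight $\langle\alpha,\mu\rangle$.

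Let $R$ be a $K$-algebra, and let $A$ be a tensor product of copies of $R[t]$ and of $R[\Gamma]=R[\gamma]/(\wp(\gamma))$. Each element of $A$ has a unique \emph{reduced representative}, a polynomial of degree less than $q$ in each $\Gamma$-variable. The degree of the element is the total degree of this polynomial, with $\deg0=-\infty$. We have $\deg(ab)\le\deg a+\deg b$. We view homomorphisms from $\Ga$ and $\Gamma$ as points of $G(R[t])$ and $G(R[\Gamma])$.

\begin{defn}
A point $h\in G(A)$ is \emph{bounded by $\mu$} if $\deg\xi(h)\le m$ whenever $\xi\in K[G]$ has weight $m$.
\end{defn}

The following facts are immediate from the definition.
\begin{enumerate}
\item[(B1)] The points bounded by $\mu$ form a subgroup containing $P_\mu(R)$. Conjugating $\mu$ by $P_\mu(K)$ therefore does not change this subgroup.
\item[(B2)] Let $\mu'\in X_*(T)\otimes\mathbb Q$. A point $h\in U_\mu(A)$ is bounded by $\mu'$ if and only if $\deg Y_\alpha(h)\le\langle\alpha,\mu'\rangle$ for all coordinates $Y_\alpha$ of $U_\mu$.
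\item[(B3)] A homomorphism bounded by $\mu$ factors through $U_\mu$, because functions of weight $\le0$ are constant on it. Conversely, a homomorphism into $U_\mu$ is bounded by a large multiple of $\mu$.
\end{enumerate}

Our first lemma adapts \cite[Proposition 2.6]{So1}.

\begin{lemma}\label{lift}
Let $\varphi:\Gamma\to G_R$ be a homomorphism bounded by $\mu$, where $\mu$ has height at most $q$. Define $f_0\in U_\mu(R[t])$ by taking $Y_\alpha(f_0)$ to be the reduced representative of $Y_\alpha(\varphi)$. Then the homomorphisms $\Ga\to G_R$ which extend $\varphi$ and are bounded by $\mu$ are exactly the maps
\[
t\mapsto f_0(t)\prod_{\langle\alpha,\mu\rangle=q}u_\alpha(b_\alpha\wp(t)),\qquad b_\alpha\in R.
\]
In particular, $f_0$ is the only one if the height is less than $q$.
\end{lemma}

\begin{proof}
The points $f_0$ and $d=f_0(s)f_0(t)f_0(s+t)^{-1}$ are bounded by $\mu$. So $Y_\alpha(d)$ has total degree at most $q$. It vanishes for $s=0$ and for $t=0$, so it has degree less than $q$ in each variable. It also vanishes on $\Gamma\times\Gamma$, and is therefore zero. Thus $f_0$ is a homomorphism.

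The root subgroups with $\langle\alpha,\mu\rangle=q$ are central in $U_\mu$, so all the displayed maps are bounded homomorphisms extending $\varphi$. If $f$ is any bounded extension, then $Y_\alpha(f_0^{-1}f)$ is divisible by $\wp$ and has degree at most $\langle\alpha,\mu\rangle$. Hence $f$ has the displayed form.
\end{proof}

We must now find a cocharacter of small height. Let $\varphi:\Gamma\to G$ be defined over $K$. Put $z=t^{-1}$, $\mathcal O=K[[z]]$ and $L=K((z))$, and extend the degree in $t$ to $L$. We write $a\mapsto a^\gamma$ for the continuous $K$-algebra map $L\to L\otimes K[\Gamma]$ sending $t$ to $t+\gamma$. A \emph{trivialization} of $\varphi$ is a point $f\in G(L)$ with
\[
f^\gamma=f\,\varphi(\gamma).
\]
Any extension of $\varphi$ to $\Ga$ is a trivialization, and left multiplication by $G(K(\wp))$ preserves trivializations. The extension $K(t)/K(\wp)$ is a $\Gamma$-torsor. Pushing it out along $\varphi$ gives a $G$-torsor $E_\varphi$ over the rational function field $K(\wp)$, whose rational points are the trivializations lying in $G(K(t))$.

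\begin{lemma}\label{triv}
If $\varphi$ is bounded by $\mu$, then it has a trivialization $f\in U_\mu(K[t])$ which is bounded by $\mu$.
\end{lemma}

\begin{proof}
List the roots of $U_\mu$ in order as $\alpha_1,\dots,\alpha_n$, and let $N_i$ be the product of the root subgroups of $\alpha_i,\dots,\alpha_n$. These form a central series. Suppose that $f\in U_\mu(K[t])$ is bounded and that $c=f(t+\gamma)\varphi(\gamma)^{-1}f(t)^{-1}$ lies in $N_i$. For $i=1$ we may take $f=1$.

Since $c(t,\gamma+\gamma')=c(t+\gamma,\gamma')c(t,\gamma)$, the function $Y_{\alpha_i}(c)$ is a $1$-cocycle of $\Gamma$ with values in $K[t]$. Faithfully flat descent along the $\Gamma$-torsor $K[\wp]\subset K[t]$ shows that it equals $b(t+\gamma)-b(t)$ for some $b\in K[t]$. After subtracting a polynomial in $\wp$, either $b=0$ or $m=\deg b$ is not divisible by $q$.

In the second case let $p^j<q$ be the largest power of $p$ dividing $m$. Then $\binom{m}{p^j}\ne0$ in $K$, so $t^{m-p^j}\gamma^{p^j}$ occurs in the reduced representative of $Y_{\alpha_i}(c)$. As $c$ is bounded, $m\le\langle\alpha_i,\mu\rangle$. In both cases $u_{\alpha_i}(-b)f$ is bounded, and using it in place of $f$ moves $c$ into $N_{i+1}$. The lemma follows by induction.
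\end{proof}

By the Cartan decomposition, every $f\in G(L)$ can be written as $g_1\lambda(z)g_2$ with $g_1,g_2\in G(\mathcal O)$ and $\lambda\in X_*(T)$. We then say that $f$ has \emph{type} $\lambda$.

\begin{lemma}\label{half}
If $\varphi$ has a trivialization of type $\lambda$, then a $G(K)$-conjugate of $\varphi$ is bounded by $\lambda/2$. In particular, $\varphi$ factors through the unipotent radical of a Borel subgroup defined over $K$.
\end{lemma}

\begin{proof}
Put $\mathcal A=\mathcal O\otimes K[\Gamma]$ and $\delta=\gamma/(1+\gamma z)$. Then
\[
z^\gamma=z/(1+\gamma z)=z-z^2\delta .
\]
Since $\delta\equiv\gamma$ modulo $z$, the elements $1,\delta,\dots,\delta^{q-1}$ form an $\mathcal O$-basis of $\mathcal A$. The submodule $\mathcal D=\bigoplus_{n<q}\mathcal O z^{2n}\delta^n$ contains $z^{2q}\mathcal A$, so it is a closed subring. It contains $z^\gamma$, and hence contains $a^\gamma$ for all $a\in\mathcal O$.

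Let $g_1\lambda(z)g_2$ be the trivialization. Then $h=g_1^{-1}g_1^\gamma$ lies in $G(\mathcal D)$, and the defining equation becomes
\[
\lambda(z)^{-1}h\,\lambda(z)=g_2\,\varphi(\gamma)\,(g_2^\gamma)^{-1}\lambda(1+\gamma z).
\]
The right side lies in $G(\mathcal A)$. Modulo $z$ it is $g\varphi g^{-1}$, where $g\in G(K)$ is the reduction of $g_2$. If $\xi\in K[G]$ has $\lambda$-weight $m$, then its value on the left side is
\[
z^{-m}\xi(h)=\sum_{n<q}c_nz^{2n-m}\delta^n,\qquad c_n\in\mathcal O.
\]
The terms with $2n>m$ vanish modulo $z$. Hence $\deg\xi(g\varphi g^{-1})\le m/2$. The last assertion follows from (B3).
\end{proof}

\begin{prop}\label{height}
Suppose that $\varphi$ factors through the unipotent radical of a Borel subgroup defined over $K$. Then a $G(K)$-conjugate of $\varphi$ is bounded by some $\mu\in\frac12X_*(T)$ of height at most $q$. If $K$ is algebraically closed, the height can be taken to be less than $q$.
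\end{prop}

\begin{proof}
Identify $X_*(T)\otimes\mathbb Q$ with $X^*(T)\otimes\mathbb Q$ by a positive definite form invariant under the Weyl group. Choose an integer $N>0$ with $\frac N2X_*(T)\subseteq X^*(T)$. By (B3), some element of the lattice $\frac12X_*(T)$ bounds a $G(K)$-conjugate of $\varphi$. Let $\mu$ be one of minimal length, and replace $\varphi$ by that conjugate. Suppose that $\langle\theta,\mu\rangle\ge q$ for some root $\theta$. We will show that equality holds and that $K$ is not algebraically closed.

Let $f\in U_\mu(K[t])$ be any trivialization bounded by $\mu$; one exists by Lemma \ref{triv}. Let $\nu$ be either $0$ or $\theta^\vee$, and let $\lambda$ be the type of the trivialization $f'=\nu(\wp)^{-1}f$. Lemma \ref{half} and minimality give $|\lambda|\ge2|\mu|>0$.

Let $V$ be the Weyl module having $-N\lambda/2$ as an extremal weight, with a basis of weight vectors. All its weights have length at most $N|\lambda|/2$. The largest degree of a matrix entry is unchanged by multiplication by $G(\mathcal O)$ on either side. For $f'$ it therefore equals its value for $\lambda(z)$, which is $N|\lambda|^2/2$. On the other hand, since $f$ is bounded, an entry of $f'$ from weight $\chi_1$ to weight $\chi_2$ has degree at most
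\begin{equation}\label{entry}
\langle\chi_2,\mu-q\nu\rangle-\langle\chi_1,\mu\rangle\ \le\ \tfrac12N|\lambda|\,\bigl(|\mu-q\nu|+|\mu|\bigr).
\end{equation}
It follows that
\begin{equation}\label{chain}
2|\mu|\le|\lambda|\le|\mu-q\nu|+|\mu|.
\end{equation}
Now
\[
|\mu-q\theta^\vee|^2=|\mu|^2-q|\theta^\vee|^2\bigl(\langle\theta,\mu\rangle-q\bigr).
\]
Taking $\nu=\theta^\vee$ gives $\langle\theta,\mu\rangle=q$, which proves the first assertion.

Equality now holds throughout \eqref{chain}, for every $f$ and both values of $\nu$. So some entry of $f'$ has degree equal to the right side of \eqref{entry}. By the Cauchy--Schwarz inequality, this entry has $\chi_1=-N\mu$ and $\chi_2=N(\mu-q\nu)$. These weights have maximal length, so they are extremal. In particular, $V$ is the same module in all cases.

Put $D=2N|\mu|^2$ and $n=\langle N\mu,\theta^\vee\rangle>0$, and note that $N(\mu-q\theta^\vee)=s_\theta(N\mu)=N\mu-n\theta$. We have shown that for every bounded trivialization $f\in U_\mu(K[t])$:
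\begin{enumerate}
\item[(i)] the entry of $f$ from $-N\mu$ to $N\mu$ has degree exactly $D$;
\item[(ii)] the entry of $f$ from $-N\mu$ to $N\mu-n\theta$ has degree exactly $D-nq$.
\end{enumerate}
Fix one such $f$. For $a\in K$, the point $u_\theta(a\wp)f$ is another. Let $c(a)$ be the coefficient of $t^D$ in its entry from $-N\mu$ to $N\mu$. The element $u_\theta(a\wp)$ acts by $\sum_i(a\wp)^ie_\theta^{(i)}$, where the $e_\theta^{(i)}$ are divided powers. For $i>n$ the character $N\mu-i\theta$ is not a weight of $V$, while $e_\theta^{(n)}$ maps the extremal line of weight $N\mu-n\theta$ isomorphically to that of weight $N\mu$. By (ii), $c$ is therefore a polynomial of degree $n>0$. By (i), it has no root in $K$.
\end{proof}

\begin{prop}\label{geometric}
Let $k$ be algebraically closed. Every homomorphism $\varphi:\Gamma\to G$ over $k$ has a unique extension $\exp(\varphi):\Ga\to G$ which is bounded by a rational cocharacter of height less than $q$. It is bounded by every rational cocharacter which bounds $\varphi$, and it is compatible with automorphisms of $G$. If $\varphi$ factors through the unipotent radical $U$ of a parabolic subgroup $P$, then so does $\exp(\varphi)$, and $\exp(\sigma\circ\varphi)=\sigma\circ\exp(\varphi)$ for every automorphism $\sigma$ of $P$.
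\end{prop}

\begin{proof}
Torsors under a connected reductive group over the function field of a $k$-curve are trivial. This is Steinberg's theorem, in the form given in \cite[8.6]{BS}. Applied to $E_\varphi$, it shows that $\varphi$ has a trivialization. By Lemma \ref{half} and Proposition \ref{height}, $\varphi$ is bounded by some $\mu$ of height less than $q$. Let $f$ be its unique extension bounded by $\mu$.

Suppose that $\mu'$ also bounds $\varphi$. The group $P_\mu\cap P_{\mu'}$ contains a maximal torus, so by (B1) we may assume that $\mu$ and $\mu'$ are rational cocharacters of the same torus $T$. By Lemma \ref{lift}, $\deg Y_\alpha(f)=\deg Y_\alpha(\varphi)$ for all coordinates of $U_\mu$. So $f$ is bounded by $\mu'$, by (B2). Uniqueness now follows from Lemma \ref{lift}, and implies compatibility with automorphisms of $G$. By (B3), $f$ factors through $U$ if $\varphi$ does.

For the last assertion, use (B1) to move $\mu$ into a maximal torus of $P\cap P_\mu$. Every root or its negative occurs in $\Lie(P)$, so the height of $\mu$ is the largest absolute value of its weights on $\Lie(P)$. Thus $\sigma\circ\mu$ has the same height. Boundedness of a point of $P$ can be tested on $k[P]$, so $\sigma\circ\mu$ bounds $\sigma\circ f$.
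\end{proof}

The characterization also shows that $\exp$ is compatible with the map $G_{sc}\to G$ from the simply connected cover of $[G,G]$. It agrees with the map of \cite{So1} when that is defined, since \cite[Lemma 2.4]{So1} supplies a bounding cocharacter of height less than $q$.

\begin{prop}\label{perfect}
Let $G$ be a reductive group scheme over a perfect ring $S$. Every homomorphism $\varphi:\Gamma\to G$ has a unique extension $\exp(\varphi):\Ga\to G$ whose geometric fibres are those of Proposition \ref{geometric}.
\end{prop}

\begin{proof}
Uniqueness holds because $S$ is reduced. \'Etale $S$-algebras are perfect, so by \'etale descent we may assume that $G$ comes from a split group over $\Fp$. Let $X$ be the affine $\Fp$-scheme of finite type which parametrizes the pairs $(\wp,\varphi)$ with $\deg\wp=q$.

For $\mu\in\frac12X_*(T)$ of height less than $q$, let $X_\mu\subseteq X$ be the closed subscheme on which $\varphi$ is bounded by $\mu$. It is $P_\mu$-stable. The pair $(P_\mu,X_\mu)$ depends only on the numbers $\langle\alpha,\mu\rangle$, so there are finitely many such pairs. The disjoint union $Z$ of the corresponding schemes $G\times^{P_\mu}X_\mu$ is proper over $X$. It surjects onto $X$ by the proof of Proposition \ref{geometric}.

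The unique bounded extension over $X_\mu$ is $P_\mu$-equivariant, and so defines a homomorphism $\Ga\to G$ over $Z$. Fix an embedding $G\subseteq GL_n$. The coefficients of the matrix entries of this homomorphism give a morphism $Z\to\mathbb A^m$, which is constant on the geometric fibres of $Z\to X$ by Proposition \ref{geometric}. The image $X'$ of $Z$ in $X\times\mathbb A^m$ is closed, and is proper and affine over $X$. So $X'\to X$ is finite and bijective on geometric points, and hence a universal homeomorphism.

A universal homeomorphism induces an isomorphism of perfections \cite[Lemma 3.8]{BhS}, so $X'(S)=X(S)$. We obtain a matrix over $S[t]$ with the required geometric fibres. Since $S$ is reduced, it is a homomorphism into $G$ extending $\varphi$.
\end{proof}

An element $x\in\g$ with $x^{[p]}=0$ is the tangent vector of a unique homomorphism $\varphi_x:\Gar{1}\to G$. Over a perfect ring we write $\exp_x=\exp(\varphi_x)$.

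We can now descend from the perfect closure. Write $K^s$ for the separable closure of a field $K$. Call a homomorphism $\varphi:\Gamma\to G$ over a reduced ring \emph{generically triangular} if, for the residue field $K$ of each minimal prime, $\varphi_{K^s}$ factors through the unipotent radical of a Borel subgroup of $G_{K^s}$. Homomorphisms into the unipotent radical of a parabolic subgroup have this property.

\begin{thm}\label{main}
Let $G$ be a reductive group scheme over a ring $R$ which has a splitting, or is noetherian and $F$-pure. A homomorphism $\varphi:\Gamma\to G$ extends to $\Ga$ if and only if it is generically triangular. If $\varphi$ factors through the unipotent radical $U$ of a parabolic subgroup $P$, the extension can be taken in $U$.

A splitting $\tau$ determines such an extension $\exp^\tau(\varphi)$, which does not depend on $P$. It is compatible with automorphisms of $G$ and, when $\varphi$ factors through $U$, with automorphisms of $P$.
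\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{half}. Assume that it holds, and suppose first that $\tau$ is given. Put $S=R^{\perf}$ and $f=\exp(\varphi_S)$.

The kernel of $R[t]/(t\wp)\to R[t]/(\wp)$ is the square-zero ideal $R\wp$. By smoothness, $\varphi$ lifts to a point $j\in G(R[t]/(t\wp))$, and the other lifts are $j\cdot(1+\wp b_0)$ with $b_0\in\g$. Define $b,v\in\g\otimes_RS$ by
\[
f\equiv j\cdot(1+\wp b)\pmod{t\wp},\qquad v=\tau(b)-b.
\]
Since $\tau$ is the identity on $\g$, the element $v$ does not depend on $j$. We claim that $v^{[p]}=0$ and that
\begin{equation}\label{formula}
\exp^\tau(\varphi)(t)=f(t)\,\exp_v(\wp(t))
\end{equation}
is a homomorphism defined over $R$. It then clearly extends $\varphi$.

Let $K$ be the localization of $R$ at a minimal prime. It is a field, and $S\otimes_RK^s$ is an algebraic closure $\overline K$. The map $\tau$ induces a splitting $\overline K\to K^s$, and the formation of $v$ commutes with this base change. By Proposition \ref{height}, $\varphi$ is bounded over $K^s$ by some $\mu$ of height at most $q$. Let $f_0$ be the extension over $K^s$ given by Lemma \ref{lift}. Let $\mathfrak n$ be the $K^s$-span of the $e_\alpha$ with $\langle\alpha,\mu\rangle=q$, and put $\varepsilon(\sum c_\alpha e_\alpha)=\prod u_\alpha(c_\alpha)$. Then $\varepsilon$ is a homomorphism from $\mathfrak n$ to the centre of $U_\mu$.

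By Proposition \ref{geometric}, $f_{\overline K}$ is bounded by $\mu$. Lemma \ref{lift} gives $f_{\overline K}=f_0\,\varepsilon(\wp b')$ for some $b'\in\mathfrak n\otimes\overline K$. Computing $v$ with the lift $f_0$ in place of $j$, we find that
\[
v_{\overline K}=\tau(b')-b'\in\mathfrak n\otimes\overline K.
\]
The homomorphism $s\mapsto\varepsilon(sv_{\overline K})$ has tangent vector $v_{\overline K}$, so $v_{\overline K}^{[p]}=0$. It is bounded by $\mu/q$, whose height is at most $1<p$, so it equals $\exp_{v_{\overline K}}$. Over $\overline K$, the right side of \eqref{formula} is therefore $f_0\,\varepsilon(\wp\,\tau(b'))$. This is a homomorphism defined over $K^s$.

The ring $S$ embeds in the product of the fields $\overline K$. Hence $v^{[p]}=0$, and \eqref{formula} is a homomorphism over $S$. Evaluate any element of $R[G]$ on it, and let $c\in S$ be a coefficient of the resulting polynomial. Then $c$ maps into $K^s$ for each $K$, so $c-\tau(c)$ maps to zero in each $\overline K$. Thus $c=\tau(c)\in R$, and the claim is proved.

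The construction is compatible with automorphisms of $G$. If $\varphi$ factors through $U$, then so does $f$, and we may choose $j$ in $U$. Then $v\in\Lie(U)\otimes S$, and \eqref{formula} lies in $U$. An automorphism $\sigma$ of $P$ replaces $f$, $j$, $v$ and $\exp_v$ by their images under $\sigma$. For $f$ and $\exp_v$, these assertions are checked on geometric fibres using Proposition \ref{geometric}.

Now let $R$ be noetherian and $F$-pure. For any finitely generated submodule $M$ with $R\subseteq M\subseteq S$, the inclusion $R\to M$ is pure and has finitely presented cokernel. So it has an $R$-linear retraction. Choose $M$ with $b\in\g\otimes M$, and define $v$ using a retraction $\tau:M\to R$. At each minimal prime, $\tau$ induces a $K^s$-linear map on $M\otimes_RK^s\subseteq\overline K$, which extends to a splitting of $K^s$. The argument above shows again that \eqref{formula} is a homomorphism, lying in $U$ if $\varphi$ does, and that each coefficient $c$ maps into every $K^s$. Applying a retraction of $R+Rc$ shows as before that $c\in R$.
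\end{proof}

We define $\exp^\Gamma_U(\varphi)=\exp^\tau(\varphi)$. This proves all of Theorem \ref{first} except for the statements about non-torsion primes.

\section{Torsion Primes and $F$-purity}

At non-torsion primes the correction term in \eqref{formula} vanishes. To see this we use a substitute for the logarithm, of the kind introduced in \cite{BR}.

\begin{lemma}\label{log}
Let $G$ be split, semisimple and simply connected, and suppose that $p$ is not a torsion prime for $G$. Let $\varphi:\Gamma\to G$ be a homomorphism over a reduced ring $R$. Then $\exp(\varphi_{R^{\perf}})$ is defined over $R$. For any $R$-algebra $A$, it is centralized by every $g\in G(A)$ which centralizes $\varphi_A$.
\end{lemma}

\begin{proof}
Over $\Fp$ there is a $G$-module $M$ with weights in $\Phi\cup\{0\}$, and an equivariant morphism $\Lambda:G\to M$ such that $\Lambda(1)=0$ and $d\Lambda_1$ is injective. It suffices to construct these for simple groups.

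For $SL(V)$ and $Sp(V)$ take $\Lambda(g)=g-1\in\operatorname{End}(V)$. For the remaining groups of types $B$, $D$ and $G_2$, the prime $p$ is odd. Take $\Lambda(g)=g-g^{-1}\in\mathfrak{so}(V)$, where $V$ is the natural orthogonal module, of dimension $7$ in type $G_2$. For $F_4$, $E_6$, $E_7$ and $E_8$, the prime $p$ is good and the Killing form is nondegenerate \cite[I, \S\S4--5]{SS}. Take $\Lambda(g)=\operatorname{tr}((\Ad g-1)\operatorname{ad}(\,\cdot\,))\in\g^*$.

Let $f=\exp(\varphi_{R^{\perf}})$. Each geometric fibre of $f$ is bounded by a cocharacter of height less than $q$, so $\deg\Lambda(f)<q$. Thus $\Lambda(f)$ is the reduced representative of $\Lambda(\varphi)$, and has coefficients in $R$.

Since $f(0)=1$, we may view $f$ as a continuous homomorphism $\widehat{\mathcal O}_{G,1}\to R^{\perf}[[t]]$. The map $\widehat{\mathcal O}_{M,0}\to\widehat{\mathcal O}_{G,1}$ is surjective, so this homomorphism takes values in $R[[t]]$. Hence $f$ is defined over $R$. If $g$ centralizes $\varphi_A$, then $\Lambda(gfg^{-1})=g\Lambda(f)$ is also the reduced representative of $\Lambda(\varphi_A)$. The same surjectivity gives $gfg^{-1}=f$.
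\end{proof}

\begin{proof}[End of the proof of Theorem \ref{first}]
Assume the hypothesis of (3), and let $R$ be reduced. After a faithfully flat \'etale extension, $G$ is split, and $U$ is identified with the corresponding subgroup of $G_{sc}$. By Lemma \ref{log} and faithful flatness, $\exp(\varphi_{R^{\perf}})$ is defined over $R$. So $v=0$ in \eqref{formula}, and no splitting is needed.

Suppose that $\varphi$ and $\phi$ commute. The lemma, applied with $g=\phi$ and $A=R[\Gamma]$, shows that $\exp(\varphi)$ commutes with $\phi$. A second application, with $g=\exp(\varphi)$ and $A=R[s]$, shows that $\exp(\varphi)$ commutes with $\exp(\phi)$. The converse follows by restriction.
\end{proof}

Our examples at torsion primes come from the relation $[x,y]=1$ in $\mathfrak{sl}_p$; compare the nilpotent subalgebras in \cite{LMT}. Let $G$ be split over $\Fp$, and normalize the root vectors so that $[e_\alpha,e_{-\alpha}]=h_\alpha$, where $h_\alpha=d\alpha^\vee(1)$.

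\begin{lemma}\label{roots}
Let $p$ be a torsion prime for $G$. There is a set of roots $I$, which is a base of $\Phi\cap\mathbb ZI$ with all components of type $A_{p-1}$, and a relation $\sum_{\alpha\in I}m_\alpha h_\alpha=0$ in $\g$, with $I$ nonempty and all $m_\alpha\in\Fp^\times$. If $p$ divides $|\pi_1([G,G])|$, we may take $I$ to consist of simple roots.
\end{lemma}

\begin{proof}
Suppose that $p$ is a torsion prime for a component of $\Phi$ with highest root $\theta$. Let $\widetilde\Pi$ consist of $-\theta$ and the simple roots of this component. There is a relation $\sum_{\widetilde\Pi}m_\alpha\alpha^\vee=0$ with positive integer coefficients and $m_{-\theta}=1$. Let $I=\{\alpha\in\widetilde\Pi\mid p\nmid m_\alpha\}$. This is a proper subset of $\widetilde\Pi$, and hence a base of $\Phi\cap\mathbb ZI$. Its type is read from the extended Dynkin diagram:
\[
\begin{array}{c|ccccccc}
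 &B_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
p=2&3A_1&4A_1&2A_1&3A_1&4A_1&4A_1&4A_1\\
p=3& & & &2A_2&3A_2&3A_2&3A_2\\
p=5& & & & & & &2A_4
\end{array}
\]

If $p$ divides $|\pi_1([G,G])|$, then the $h_\alpha$ with $\alpha$ simple satisfy a nontrivial relation over $\Fp$. Let $I$ be its support. The coefficients form a null vector of the Cartan matrix modulo $p$. In type $A_{n-1}$ with $p\mid n$, such vectors are the multiples of $(1,2,\dots,n-1)$. In type $E_6$ with $p=3$, the support has type $2A_2$. In the remaining cases $B_n$, $C_n$, $D_n$ and $E_7$, we have $p=2$ and no two nodes of the support are adjacent.
\end{proof}

Let $n$ be the number of components of $I$, and let $\pi:SL_p^{\,n}\to G$ be the corresponding homomorphism. In the $j$-th copy of $\mathfrak{sl}_p$, the sum of the $m_\alpha h_\alpha$ over the $j$-th component is nonzero. By the relation, it is killed by all roots of that component. It is therefore a scalar matrix $\kappa_j\in\Fp^\times$, and $d\pi(\kappa_1,\dots,\kappa_n)=0$.

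\begin{lemma}\label{pair}
Let $p$ be a torsion prime for $G$. Over $\overline{\mathbb F}_p$ there are commuting elements $x,y\in\mathcal N_1(\g)$ such that, over any extension field, no homomorphism $\Ga\to G$ with tangent vector $x$ fixes $y$. If $p$ is a torsion prime for $\Phi$, they can be chosen in the Lie algebra of the unipotent radical of a Borel subgroup.
\end{lemma}

\begin{proof}
Put $x=\sum_I\sqrt{m_\alpha}\,e_\alpha$ and $y=\sum_I\sqrt{m_\alpha}\,e_{-\alpha}$. They are the images under $d\pi$ of tuples of nilpotent matrices with $[x_j,y_j]=\kappa_j$. So $x^{[p]}=y^{[p]}=[x,y]=0$. For $E_j(t)=\sum_{i<p}t^ix_j^i/i!$, the identity $[x_j^i,y_j]=i\kappa_jx_j^{i-1}$ gives
\[
E_j(t)\,y_j\,E_j(t)^{-1}=y_j+\kappa_jt+\kappa_jt^px_j^{p-1}.
\]
Hence $E=\pi(E_1,\dots,E_n)$ satisfies $\Ad E(t)\,y=y+t^pw$. Here $w$ has a nonzero component in $\g_\beta$, where $\beta$ is the highest root of any component of $I$.

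A homomorphism $f:\Ga\to G$ with tangent vector $x$ agrees with $E$ on $\Gar{1}$. So $f\equiv E\cdot(1+t^pv)$ modulo $t^{p+1}$ for some $v\in\g$, and
\[
\Ad f(t)\,y\equiv y+t^p(w+[v,y])\pmod{t^{p+1}}.
\]
For $\alpha\in I$, the sum $\beta+\alpha$ is neither zero nor a root. Thus $[v,y]$ has no component in $\g_\beta$, and $f$ does not fix $y$.

For the last assertion take $I\subset\widetilde\Pi$, and lift $G$ to the valuation ring $\overline{\mathbb Z}_p$ of $\overline{\mathbb Q}_p$. The elements $\sum_{\widetilde\Pi}\sqrt{m_\alpha}\,e_\alpha$ and $\sum_{\widetilde\Pi}\sqrt{m_\alpha}\,e_{-\alpha}$, which are cyclic elements in the sense of B. Kostant \cite{Ko}, reduce to $x$ and $y$. Their bracket is $\sum_{\widetilde\Pi}m_\alpha h_\alpha=0$, so they lie in a common Borel subalgebra over $\overline{\mathbb Q}_p$. Since the flag scheme is proper, $x$ and $y$ lie in the Lie algebra of a common Borel subgroup. Being $[p]$-nilpotent, they lie in that of its unipotent radical.
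\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1) One direction is Theorem \ref{main}. For the other, recall that a ring map is pure if and only if every finite linear system over the source which is solvable in the target is solvable in the source. We apply this to Frobenius. Suppose that $a_i,b_{ji}\in R$ satisfy
\[
a_0=1,\qquad\sum_{i=0}^na_ib_{ji}^2=0\quad(1\le j\le m).
\]
We must find $X_i\in R$ with $X_0=1$ and $\sum_ib_{ji}X_i=0$ for all $j$.

Let $M$ be the free module with basis $v_i,v_i'$ $(0\le i\le n)$ and $w_j,w_j'$ $(1\le j\le m)$. Define commuting square-zero endomorphisms by
\[
A_0w_j=\sum_ib_{ji}v_i,\quad A_0w_j'=\sum_ib_{ji}v_i',\qquad A_1v_i=v_i',\quad A_1w_j=w_j',
\]
with all other basis vectors sent to zero. Let $\psi$ be the additive quadratic form on $M$ with $\psi(v_i')=a_i$ which vanishes on the other basis vectors. Our hypothesis says that $\psi\circ A_0=0$.

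On $V=M\oplus M^*$ put $Q(u,\xi)=\xi(u)+\psi(u)$, and let $(\ ,\ )$ be the polar form. This quadratic space is split: as $u$ runs through the basis of $M$, the vectors $u+\psi(u)u^*$ and $u^*$ form a hyperbolic basis. Let $A_0$ and $A_1$ act on $M^*$ by their transposes, so that they are self-adjoint on $V$. The homomorphism $\rho(t)=(1+tA_0)(1+t^2A_1)$ preserves the pairing between $M$ and $M^*$, and
\[
Q(\rho(t)(u,\xi))=Q(u,\xi)+t^4\psi(A_1u).
\]
So $\varphi=\rho|_{\Gar{2}}$ preserves $Q$. It acts unitriangularly on the maximal totally singular summand $M^*$. Hence it factors through the unipotent radical of a Borel subgroup of $SO(Q)$.

Suppose that $f(t)=\sum f_it^i$ is an extension of $\varphi$. Then $f\equiv\rho+t^4f_4$ modulo $t^5$. The coefficient of $t^4$ in the identity $Q(f(t)v_0)=Q(v_0)$ gives $(v_0,f_4v_0)=\psi(v_0')=1$. Since $\Ga$ is commutative, $f_4$ commutes with $f_1=A_0$. Therefore
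\[
0=(A_0v_0,f_4w_j)=(v_0,f_4A_0w_j)=\sum_ib_{ji}(v_0,f_4v_i).
\]
So $X_i=(v_0,f_4v_i)$ is the required solution.

(2) Take $x,y\in\Lie(U)$ as in Lemma \ref{pair}, and let $F(t)=t^p$. The homomorphisms $\varphi_x\circ F^{r-1}$ and $\varphi_y\circ F^{r-1}$ commute. Any extensions of them are trivial on $\ker F^{r-1}$. They therefore have the form $f\circ F^{r-1}$ and $f'\circ F^{r-1}$, where $f$ and $f'$ have tangent vectors $x$ and $y$. If they commuted, $f$ would fix $y$, contrary to the lemma.

Now let $R$ be a $k$-algebra containing $\epsilon\ne0$ with $\epsilon^2=0$. Since $\varphi_x$ fixes $y$, the formula $\varphi(s)=(1+\epsilon sy)\,\varphi_x(s^p)$ defines a homomorphism $\Gar{2}\to U_R$. An extension $f$ would fix its own tangent vector $\epsilon y$. It would then fix $y$ modulo a maximal ideal containing the annihilator of $\epsilon$. Modulo this ideal $f=f'\circ F$, where $f'$ has tangent vector $x$. This again contradicts Lemma \ref{pair}.
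\end{proof}

\begin{remark}
The normal domain $R=\mathbb F_2[a,b,c]/(c^2+a^3+b^5)$ is not $F$-pure, since $c^2\in(a^2,b^2)$ while $c\notin(a,b)$. So the proof gives a homomorphism $\varphi$ over $R$ which does not extend. By normality, $\exp(\varphi_{R^{\perf}})$ is not defined over the fraction field of $R$. Thus the correction term in \eqref{formula} is needed even over fields.
\end{remark}

\section{Extension to $G$}

By Theorem \ref{main}, the extension problem for $G$ over a field is a question about Borel subgroups over the separable closure. We use two known results.

The first is due to A. J. de Jong, X. He and J. Starr \cite{dJHS}. If $G$ is semisimple and simply connected over an algebraically closed field $k$ of any characteristic, then every $G$-torsor over the function field of a $k$-surface is trivial. The second is due to Yu. Ershov \cite{E}. Two separably closed fields of characteristic $p$ with the same finite value of $[K:K^p]$ satisfy the same first-order sentences.

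\begin{proof}[Proof of Theorem \ref{third}]
For the positive assertions we may assume that $K=K^s$. We must show that $\varphi$ factors through the unipotent radical of a Borel subgroup defined over $K$. Case (1) follows from Proposition \ref{geometric}.

In cases (2) and (3), $\varphi$ factors through $[G,G]$, since $\Gamma$ is unipotent. The kernel of $G_{sc}\to[G,G]$ has order prime to $p$. The induced central extension of $\Gamma$ has trivial commutator pairing, so it is commutative and splits into its $p$-part and its prime-to-$p$ part. Thus $\varphi$ lifts to $G_{sc}$, and we may assume that $G=G_{sc}$. Case (3) now follows from Lemmas \ref{log} and \ref{half}.

For case (2), fix $q$ and a split model of $G$ over $\Fp$. We need to show that, for all $\wp$ and $\varphi$, some element of $G(K)$ conjugates $\varphi$ into the standard maximal unipotent subgroup. This is a first-order sentence about $K$, so we may take $K=\overline{\mathbb F}_p(a)^s$ with $a$ transcendental. Then $K(\wp)$ is a directed union of function fields of surfaces over $\overline{\mathbb F}_p$. Hence $E_\varphi$ is trivial, and Lemma \ref{half} applies.

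\medskip
Now let $G$ be split, and suppose that none of (1)--(3) holds. It suffices to treat $r=1$, since an extension of $\varphi_x\circ F^{r-1}$ yields one of $\varphi_x$. There are two cases.

\emph{Case A: $K$ is imperfect and $p$ divides $|\pi_1([G,G])|$.} We find $x\in\g$ with $x^{[p]}=0$ which is not in the Lie algebra of any Borel subgroup defined over $K$. Then $\varphi_x$ does not extend, by Lemma \ref{half}.

Choose $a\in K\setminus K^p$, and a set $I$ of simple roots as in Lemma \ref{roots}. The element $\zeta=\sum_Im_\alpha h_\alpha\in\Lie(G_{sc})$ is nonzero, is fixed by $G_{sc}$, and maps to zero in $\g$. Let $\tilde x\in\Lie(G_{sc})$ be the image of the tuple of companion matrices of the polynomials $X^p-\kappa_ja$. Then $\tilde x^{[p]}=a\zeta$, so its image $x\in\g$ has $x^{[p]}=0$.

Suppose that $x$ lies in the Lie algebra of a Borel subgroup defined over $K$. Then a $G_{sc}(K)$-conjugate of $\tilde x$ lies in the standard Borel subalgebra. Its toral component $\sum s_\alpha h_\alpha$, written in the basis of simple coroots, has $[p]$-th power $a\zeta$. This gives $s_\alpha^p=am_\alpha$ for $\alpha\in I$, contrary to the choice of $a$.

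\emph{Case B: $[K:K^p]\ge p^2$ and $p$ is a torsion prime for $\Phi$.} Choose $p$-independent elements $a,b\in K$, and put $K_0=\Fp(a)$ and $K_1=K_0(b)$. Then $a$ and $b$ are algebraically independent, and $K/K_1$ is separable.

Take a component of $\Phi$ for which $p$ is a torsion prime, with highest root $\theta$. By inspection, there is a simple root $\beta$ such that the coefficients of $\beta$ in $\theta$ and of $\beta^\vee$ in $\theta^\vee$ both equal $p$. Let $\omega$ be its fundamental coweight, acting on $G$ by conjugation. Let $H$ be the identity component of the fixed points of $\omega(\boldsymbol\mu_p)$. It is split reductive, and a base for its roots is obtained by replacing $\beta$ with $-\theta$. Its coroot lattice contains $p\beta^\vee$ but not $\beta^\vee$, so $p$ divides $|\pi_1([H,H])|$.

Let $x$ be the element given by Case A for $H$ over $K_0$, and put $x'=\omega(b^{1/p})\cdot x$. The weights of $\omega$ on $\Lie(H)$ are divisible by $p$, so $x'$ is defined over $K_1$. Suppose that $\varphi_{x'}$ extends over $K$. Then the $K_1$-scheme of Borel subgroups whose Lie algebra contains $x'$ has a $K$-point. Since $K/K_1$ is separable, the closure of the image of this point is geometrically reduced, and so has a $K_1^s$-point. By Theorem \ref{main}, $\varphi_{x'}$ extends over $K_1$. By Lemma \ref{half}, $x'\in\Lie(B')$ for a Borel subgroup $B'$ defined over $K_0(b)$.

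View $B'$ as a rational map $b\mapsto B'(b)$ to the flag variety. By properness, $c\mapsto\omega(c)^{-1}\cdot B'(c^p)$ extends to a morphism on $\mathbb A^1_{K_0}$. It is equivariant for $\boldsymbol\mu_p$, acting on the flag variety through $\omega^{-1}$, and the Lie algebra of each of its values contains $x$. Its value $B_0$ at $c=0$ is therefore defined over $K_0$ and stable under $\omega(\boldsymbol\mu_p)$. Over an algebraic closure, $\omega(\boldsymbol\mu_p)$ lies in a maximal torus of the image of $B_0$ in the adjoint group. Hence $B_0\cap H$ is a Borel subgroup of $H$ defined over $K_0$. Its Lie algebra contains $x$, contrary to the choice of $x$.
\end{proof}

\section{Varieties of Infinitesimal One-parameter Subgroups}

We return to a reductive group $G$ over an algebraically closed field $k$. Put $\exp_x^{(i)}(t)=\exp_x(t^{p^i})$. Let $C_r^\circ\subseteq C_r(\mathcal N_1(\g))$ be the set of tuples for which the homomorphisms $\exp_{x_i}$ commute pairwise. The factorization argument below follows \cite[Theorem 9.6]{M1} and \cite{So2}.

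\begin{prop}\label{description}
For every $p$, the set $C_r^\circ$ is closed, and the map
\[
(x_0,\dots,x_{r-1})\mapsto\bigl(\exp_{x_0}\exp_{x_1}^{(1)}\cdots\exp_{x_{r-1}}^{(r-1)}\bigr)\big|_{\Gar{r}}
\]
is a homeomorphism from $C_r^\circ$ onto $\Hom_{gs/k}(\Gar{r},G)$.
\end{prop}

\begin{proof}
Call a function on a variety \emph{perfect} if some $p^n$-th power of it is regular. Maps given by perfect functions are continuous, and their composites are again of this kind. Apply Proposition \ref{perfect} to the perfect closure of $k[\mathcal N_1(\g)]$. It shows that the coefficients of $\exp_x$ are perfect functions of $x$. Hence $C_r^\circ$ is closed and the map is continuous.

Given $\varphi$, put $f_0=\exp(\varphi)$. Suppose that a homomorphism $f_i:\Ga\to G$ has been defined, and let $x_i$ be its tangent vector. The group $f_i(k)$ fixes $x_i$, so it centralizes $\exp_{x_i}$ by Proposition \ref{geometric}. Thus $\exp_{x_i}^{-1}f_i$ is a homomorphism trivial on $\Gar{1}$, and we may write
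\[
f_i=\exp_{x_i}\cdot(f_{i+1}\circ F).
\]
An element of $G(k)$ which centralizes $f_i$ also centralizes $\exp_{x_i}$ and $f_{i+1}$. It follows that $\exp_{x_i}$ commutes with $\exp_{x_j}$ for all $j>i$. So $(x_0,\dots,x_{r-1})$ lies in $C_r^\circ$ and maps to $\varphi$.

Conversely, suppose that a tuple maps to $\varphi$. Then $x_0$ is the tangent vector of $\varphi$. The equation $\exp_{x_0}^{-1}\varphi=\varphi_1\circ F$ determines a homomorphism $\varphi_1$ on $\Gar{r-1}$, which is the image of $(x_1,\dots,x_{r-1})$. By induction the tuple is determined by $\varphi$, and its coordinates are perfect functions of $\varphi$. So the map is bijective and has a continuous inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Suppose that $p$ is not a torsion prime for $G$. Then $\Lie(G_{sc})$ is identified with $\Lie([G,G])$, which contains $\mathcal N_1(\g)$, so we may assume that $G=G_{sc}$. If $x,y\in\mathcal N_1(\g)$ commute, then so do $\varphi_x$ and $\varphi_y$. Two applications of Lemma \ref{log} show that $\exp_x$ and $\exp_y$ commute. Thus $C_r^\circ=C_r(\mathcal N_1(\g))$.

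If $p$ is a torsion prime, Lemma \ref{pair} gives a point $(x,y,0,\dots,0)$ of $C_r(\mathcal N_1(\g))$ outside $C_r^\circ$. A noetherian space is never homeomorphic to a proper closed subset of itself, since iterating the homeomorphism would give an infinite strictly descending chain of closed sets. The theorem now follows from Proposition \ref{description}.
\end{proof}

\end{document}
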